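\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\n{\nabla}
\def\on{\overline{\nabla}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\e{\epsilon}
\def\R{\mathbb{R}}
\def\Rm{\mathrm{Rm}}
\def\oRm{\overline{\mathrm{Rm}}}
\def\cH{\mathcal{H}}
\def\cB{\mathcal{B}}
\def\cU{\mathcal{U}}
\def\bT{\mathbf{T}}
\def\bX{\mathbf{X}}
\def\bF{\mathbf{F}}
\def\bn{\mathbf{n}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Short time existence in Lorentz manifolds]{A short proof of short time existence for noncompact prescribed mean curvature flow in Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tam proved that the prescribed mean curvature flow in a Lorentz manifold can be started from a complete noncompact spacelike hypersurface with bounded curvature and bounded tilt. We give a shorter and more elementary proof of this theorem, with the same hypotheses and conclusions. The geometry near the initial hypersurface is controlled by one linear ordinary differential equation. The flow is then constructed by Picard iteration, using one linear estimate which follows from the maximum principle. No H\"older spaces, Schauder estimates or inverse function theorem are needed.
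\end{abstract}

\maketitle

\section{Introduction}

Short time existence for mean curvature flow in Euclidean space is classical for closed hypersurfaces, and is due to Ecker-Huisken \cite{EH-interior} for complete ones. Recently Han \cite{Han} gave another proof for hypersurfaces of $\R^{n+1}$ with bounded second fundamental form, by heat kernel estimates and a contraction mapping. In a Lorentz manifold, the flow offers a parabolic approach to spacelike hypersurfaces of prescribed mean curvature, which Gerhardt \cite{Gerhardt83} and Bartnik \cite{Bartnik} had constructed by elliptic methods. This approach was developed by Ecker-Huisken \cite{EH-Lorentz} and Gerhardt \cite{Gerhardt00} for compact hypersurfaces. Noncompact hypersurfaces were treated by Ecker \cite{Ecker93,Ecker97} in asymptotically flat and Minkowski spacetimes, and by Gentile-Vertman \cite{GV} in warped products. Tam \cite{Tam} proved a short time existence theorem which needs no such special structure, and built on it a theory of long time existence and convergence. Our purpose is to give a simple proof of his short time existence theorem.

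We first fix the notation. Let $(N^{n+1},G)$ be a Lorentz manifold. We write $\la\ ,\ \ra$ for $G$, and $\on$, $\oRm$ for its connection and curvature. Let $\tau$ be a time function, and let $\bT$ be the future unit timelike vector field proportional to $\on\tau$. Tensors on $N$ are measured by the norm $|||\cdot|||$ of the Riemannian metric $G+2\bT^\flat\otimes\bT^\flat$. For $\Omega\subset N$, put
\[
|||S|||_{k,\Omega}=\max_{0\le l\le k}\ \sup_\Omega|||\on^lS|||.
\]
A spacelike hypersurface with future unit normal $\nu$ has {\it tilt factor} $-\la\nu,\bT\ra$, second fundamental form $A(Y,Z)=\la\on_Y\nu,Z\ra$ and mean curvature $H=\operatorname{tr}A$. Given a smooth function $\cH$ on $N$ and a spacelike immersion $\bX_0:M^n\to N$, we look for spacelike immersions $\bF(\cdot,s):M\to N$ with
\begin{equation}\label{e-flow}
\p_s\bF=(H-\cH)\nu,\qquad \bF(\cdot,0)=\bX_0.
\end{equation}

\begin{thm}[Tam {\cite[Theorem 1.1]{Tam}}]\label{t-main}
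Suppose $M$ is noncompact and $g=\bX_0^*G$ is complete. Denote by $\n$ the connection of $g$, and by $\bn$ and $A$ the future unit normal and the second fundamental form of $\bX_0$. Suppose there are positive constants $a,c,v_0$ such that:
\begin{enumerate}
\item[(i)] the map $\bX(t,x)=\exp_{\bX_0(x)}(t\bn(x))$ is defined on $(-a,a)\times M$;
\item[(ii)] $|||\on\bT|||\le c$ on the image $\Omega$ of $\bX$;
\item[(iii)] $|||\oRm|||_{k,\Omega}<\infty$ for every $k\ge0$;
\item[(iv)] $\sup_M|\n^kA|<\infty$ for every $k\ge0$;
\item[(v)] $-\la\bn,\bT\ra\le v_0$ on $M$;
\item[(vi)] $|||\cH|||_{k,\Omega}<\infty$ for every $k\ge0$.
\end{enumerate}
Then there is $\e>0$ such that \eqref{e-flow} has a smooth solution on $M\times[0,\e]$. Each hypersurface $\bF(\cdot,s)$ is complete. The tilt factor, the second fundamental form and each of its covariant derivatives are bounded on $M\times[0,\e]$.
\end{thm}

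The theorem is stated in \cite{Tam} for $n\ge3$; the dimension plays no role below. Note that no lower bound on the injectivity radius of $g$ is assumed.

Let us compare the two proofs. Both write the flow as a graph $t=w(x,s)$ over $M$, and both begin with the same bound on the tilt of the normal geodesics. Tam next estimates the slices $t=\mathrm{const}$ through the Riccati equation and inductions on space and time derivatives. He sets up parabolic H\"older spaces in quasi-coordinates, computes the linearized operator and inverts it by Schauder theory. He then applies the inverse function theorem to a time-shifted error term, and bootstraps to obtain smoothness.

We replace this by two observations. First, after parallel transport along the normal geodesics, $d\bX$ and the ambient connection satisfy a {\it linear} ordinary differential equation. One induction then bounds all their derivatives. Second, the operator $P=\p_s-h^{ij}\n_i\n_j$ satisfies
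\[
\sup|U|+\sup|\n U|\le C\sqrt\e\,\sup|PU|\quad\text{on } M\times[0,\e]
\]
for tensors $U$ vanishing at $s=0$, and $C$ involves only one derivative of $h$. Freezing the coefficients of the graph equation costs one derivative, and this estimate recovers it. So Picard iteration converges, with bounds of every order on the same time interval.

Two standard results are quoted, as (F1) and (F2) in subsection \ref{ss-proof}. One is the exhaustion function which is also used in \cite{Tam}. The other is the solvability of smooth {\it linear} parabolic systems on a {\it closed} manifold, from which we take no estimate.

The individual techniques are well known. Parallel frames along geodesics go back to Cartan; for bounds in normal and Fermi coordinates see Eichhorn \cite{Eichhorn} and Schick \cite{Schick}. The linear estimate is proved by Bernstein's method with weights, compare Shi \cite{Shi89} and Lunardi \cite{Lunardi}. Combining boundedness in a high norm with contraction in a low norm is familiar from hyperbolic systems \cite{Majda}.

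The paper is organized as follows. In subsection \ref{ss-setup} we control the geometry near $\bX_0$ and compute the mean curvature of a graph. In subsection \ref{ss-proof} we prove the linear estimate, solve the graph equation and deduce Theorem \ref{t-main}.

\section{Short time existence}

\subsection{Setup and preliminary results}\label{ss-setup}

Assume the hypotheses of Theorem \ref{t-main}. Consider the bundle $E=\R e_0\oplus TM$ over $M$. It carries the Lorentz product $(-1)\oplus g$ and the Euclidean product $1\oplus g$, whose norm we denote by $|\cdot|$. Extend $\n$ to $E$ by $\n e_0=0$. Then $\n$ preserves both products.

Identify $E_x$ with $T_{\bX_0(x)}N$ by $e_0\mapsto\bn$ and $Y\mapsto d\bX_0(Y)$. Then identify it with $T_{\bX(t,x)}N$ by parallel transport along the geodesic $\bX(\cdot,x)$. Under this identification $G$ is the Lorentz product of $E$, and every tensor on $N$ becomes a $t$-dependent tensor of $E$. The differential of $\bX$ and the pulled back connection take the form
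\begin{equation}\label{e-gauge}
\p_t\bX=e_0,\quad d\bX(Y)=\theta(Y),\quad \on_t=\p_t,\quad \on_Y=\n_Y+\Gamma(Y)
\end{equation}
for $Y\in TM$. Here $\theta$ and $\Gamma$ are $t$-dependent one-forms on $M$, with values in $E$ and $\mathrm{End}(E)$ respectively. At $t=0$, the Gauss and Weingarten formulas give
\begin{equation}\label{e-initial}
\theta(Y)=Y,\quad \Gamma(Y)Z=A(Y,Z)e_0,\quad \Gamma(Y)e_0=A(Y,\cdot)^\sharp
\end{equation}
for $Y,Z\in TM$. Let $t_0=\min\{a/2,\,1/(4cv_0)\}$ and $I=[-t_0,t_0]$.

\begin{lma}\label{l-tilt}
On $I\times M$ we have $(4v_0)^{-1}|\zeta|\le|||\zeta|||\le4v_0|\zeta|$ for all $\zeta\in E$.
\end{lma}

\begin{proof}
Let $v=-\la e_0,\bT\ra\ge1$. Since $|||e_0|||^2=2v^2-1$, condition (ii) gives
\[
|\p_tv|=|\la e_0,\on_{e_0}\bT\ra|\le2cv^2.
\]
Hence $|\p_t(1/v)|\le2c$, and $v\le2v_0$ on $I\times M$ by (v). The boost taking $e_0$ to $\bT$ is an isometry from $|\cdot|$ to $|||\cdot|||$. It is symmetric with respect to the Euclidean product of $E$, and its eigenvalues are among $1$ and $v\pm\sqrt{v^2-1}$. These lie in $[(2v)^{-1},2v]$, and the lemma follows.
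\end{proof}

\begin{lma}\label{l-geometry}
All derivatives $\p_t^l\n^j$, $l,j\ge0$, of $\theta$, $\Gamma$ and $\cH\circ\bX$ are bounded on $I\times M$. The curvature $\Rm$ of $g$ and all its covariant derivatives are bounded.
\end{lma}

\begin{proof}
Since $\on$ is torsion free, $\on_t(d\bX(Y))=\on_Y(\p_t\bX)$. Also, $[\on_t,\on_Y]$ is the curvature operator $\oRm(\p_t\bX,d\bX(Y))$. By \eqref{e-gauge}, these two identities read
\begin{equation}\label{e-ode}
\p_t\theta(Y)=\Gamma(Y)e_0,\qquad \p_t\Gamma(Y)=\oRm(e_0,\theta(Y)).
\end{equation}
For any tensor $S$ on $N$, \eqref{e-gauge} also gives
\begin{equation}\label{e-S}
\p_tS=(\on S)(e_0),\qquad \n_YS=(\on S)(\theta(Y))-\Gamma(Y)\cdot S,
\end{equation}
where the dot is the action of $\mathrm{End}(E)$ on tensors.

Call a tensor {\it $C^k$-bounded} if its derivatives $\p_t^l\n^j$ with $l+j\le k$ are bounded on $I\times M$. Let $\mathcal S=\{\on^i\oRm,\ \on^i\cH:\ i\ge0\}$. By (iii), (vi) and Lemma \ref{l-tilt}, every member of $\mathcal S$ is $C^0$-bounded.

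Suppose every member of $\mathcal S$ is $C^k$-bounded. Then \eqref{e-ode} is a linear system $\p_t\Theta=L\Theta$ for $\Theta=(\theta,\Gamma)$, in which $L$ is $C^k$-bounded. Since $\n$ does not depend on $t$,
\[
\p_t\n^j\Theta=L\n^j\Theta+\sum_{i<j}\n^{j-i}L*\n^i\Theta.
\]
Here and below $*$ denotes a linear combination of contractions. Each $\n^j\Theta$ is bounded at $t=0$, by \eqref{e-initial} and (iv). So Gronwall's inequality bounds $\n^j\Theta$ successively for $j=0,\dots,k$, and the system itself then bounds the $t$-derivatives. Thus $\theta$ and $\Gamma$ are $C^k$-bounded. As $\mathcal S$ is closed under $\on$, \eqref{e-S} now shows that every member of $\mathcal S$ is $C^{k+1}$-bounded.

The first assertion follows by induction. The second follows from the Gauss equation $\Rm=\oRm|_{TM}+A*A$ at $t=0$.
\end{proof}

The geometry of a graph is expressed by functions of its height and gradient. For $0<\delta\le1$, let
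\[
\cU=\{(x,t,p):\ x\in M,\ t\in\R,\ p\in T_x^*M,\ |t|+|p|\le\delta\}.
\]
Let $f$ smoothly assign a tensor at $x$ to each $(x,t,p)\in\cU$. It has partial derivatives $\p_tf$, $\p_pf$ and $\n_xf$, where the last is taken with $t$ fixed and $p$ parallel. We call $f$ {\it uniformly smooth} if $f$ and all its iterated partial derivatives are bounded on $\cU$. This property is preserved by sums, products and contractions. It is also preserved by inverses of uniformly positive forms and square roots of uniformly positive functions.

For a function $u$ on $M$ with $|u|+|\n u|\le\delta$, write $f[u](x)=f(x,u(x),\n u(x))$. The chain rule is
\[
\n(f[u])=(\n_xf)[u]+(\p_tf)[u]*\n u+(\p_pf)[u]*\n^2u.
\]
Iterating it, we see that $\n^{k+1}u$ enters $\n^k(f[u])$ linearly. So for uniformly smooth $f$ and $k\ge1$,
\begin{equation}\label{e-chain}
|\n^k(f[u])|\le C(1+|\n^{k+1}u|),
\end{equation}
where $C$ depends only on $f$, $k$ and bounds for $\n u,\dots,\n^ku$.

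Now define
\[
\xi=\theta(t,x)+p\otimes e_0:T_xM\to E_x,\qquad \gamma_{ij}=\la\xi_i,\xi_j\ra.
\]
By \eqref{e-initial} and Lemma \ref{l-geometry}, we can fix $0<\delta\le\min\{1,t_0\}$ so that $\frac12g\le\gamma\le2g$ on $\cU$. Let $h=\gamma^{-1}$. Splitting $e_0$ into its parts tangent and normal to the image of $\xi$, we obtain
\begin{equation}\label{e-split}
e_0=\xi(W)+\beta\nu,\qquad W^i=h^{ij}\la e_0,\xi_j\ra,\qquad \beta=\sqrt{1+\gamma(W,W)}.
\end{equation}
This defines the future unit normal $\nu$ of the image of $\xi$, and $\la e_0,\nu\ra=-\beta\le-1$. Finally, put
\[
B_{ij}=\n_i\theta_j+p_i\,\p_t\theta_j+\Gamma_i\xi_j,\qquad
b=-\beta^{-1}\left(h^{ij}\la B_{ij},\nu\ra+\cH\circ\bX\right).
\]
By Lemma \ref{l-geometry}, all of $\xi,\gamma,h,W,\beta,\nu,B,b$ are uniformly smooth.

\begin{lma}\label{l-graph}
If $|w|+|\n w|\le\delta$, then $x\mapsto\bX(w(x),x)$ is a spacelike immersion with differential $\xi[w]$, induced metric $\gamma[w]$ and future unit normal $\nu[w]$. Its second fundamental form $A^w$ and its mean curvature satisfy
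\begin{equation}\label{e-H}
A^w_{ij}=\beta\,\n_i\n_jw-\la B_{ij},\nu\ra,\qquad
H-\cH=\beta\,(h^{ij}\n_i\n_jw+b),
\end{equation}
with all coefficients evaluated at $(x,w,\n w)$.
\end{lma}

\begin{proof}
By \eqref{e-gauge} the differential is $\theta+dw\otimes e_0=\xi[w]$, which gives the first assertion. Since $\on_t=\p_t$, the connection induced on $E$ along the graph is $\n+\Gamma|_{t=w}$. Hence the Hessian of the immersion, taken with respect to $g$ on the domain, is
\[
\n_i(\xi[w])_j+\Gamma_i\xi_j=(\n_i\n_jw)\,e_0+B_{ij}.
\]
Its normal part does not depend on the connection used on the domain, and so equals $A^w_{ij}\nu$. Taking the product with $-\nu$ and then the trace with $h$ gives \eqref{e-H}.
\end{proof}

\subsection{Proof of short time existence}\label{ss-proof}

In the next two lemmas we use only that $(M,g)$ is complete and that each $\n^k\Rm$ is bounded. Let $0<\e\le1$. For a smooth tensor field $U$ on $M$ depending smoothly on $s\in[0,\e]$, put
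\[
\|U\|_k=\sum_{j=0}^k\ \sup_{M\times[0,\e]}|\n^jU|.
\]
Let $\cB$ be the class of such fields with $\|U\|_k<\infty$ for all $k$.

For an operator $P=\p_s-h^{ij}\n_i\n_j$ with $h$ symmetric, the product rule and the Ricci identity give
\begin{equation}\label{e-commute}
P\n^kU=\n^kPU+\sum_{j=1}^k\n^jh*\n^{k+2-j}U+\sum_{j=0}^kh*\n^j\Rm*\n^{k-j}U.
\end{equation}
We will quote the following two facts.

\begin{enumerate}
\item[(F1)] A complete noncompact Riemannian manifold with bounded curvature carries a smooth proper function $\rho\ge0$ with bounded gradient and Hessian \cite{Shi97,Tam10}.

\item[(F2)] On a closed Riemannian manifold, let $h$ be smooth and positive definite for $s\in[0,\e]$. For smooth tensors $f,V$ and $0\le r<\e$, the linear problem $PU=f$, $U(r)=V$ has a unique smooth solution for $s\in[r,\e]$; see for example \cite[Theorem 2.5]{Huang}. Write $K_{s,r}V$ for the solution when $f=0$. Then the solution with $U(0)=0$ is given by Duhamel's formula
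\[
U(s)=\int_0^sK_{s,r}f(r)\,dr,
\]
and space derivatives may be taken under the integral sign.
\end{enumerate}

\begin{lma}\label{l-linear}
Let $h\in\cB$ be symmetric with $\frac12g^{-1}\le h\le2g^{-1}$, and let $P=\p_s-h^{ij}\n_i\n_j$.
\begin{enumerate}
\item[(a)] For each function $f\in\cB$ there is $u\in\cB$ with $Pu=f$ and $u(0)=0$.
\item[(b)] For each tensor $U\in\cB$ with $U(0)=0$ and each $\lambda\ge0$,
\[
\|e^{-\lambda s}U\|_1\le C\min\{\e^{1/2},\lambda^{-1/2}\}\,\|e^{-\lambda s}PU\|_0.
\]
The constant $C$ depends only on $n$, the type of $U$, and bounds for $\|h\|_1$ and $\|\Rm\|_1$.
\end{enumerate}
\end{lma}

\begin{proof}
Take $\rho$ as in (F1). Let $\eta=\chi(\rho/R)$, where $\chi:\R\to[0,1]$ is smooth and equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $R$,
\[
|\n\eta|+|\n^2\eta|\le C'/R\le1,
\]
with $C'$ independent of $R$. Let $\wh M$ be the double of $\{\rho\le R'\}$, where $R'>2R$ is a regular value of $\rho$. This is a closed manifold. Extend $g$ and $h$ from a neighborhood of $\supp\eta$ to positive definite tensors on $\wh M$ in any smooth way, and extend $\eta$ by zero.

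We claim that on $\{\rho<R\}$, for $r<s\le\e$ and $l\ge0$,
\begin{align}
|\n^lK_{s,r}V|&\le C_l\Big(\sup_{\wh M}|V|+\sum_{j=1}^l\sup_{\supp\eta}|\n^jV|\Big),\label{e-high}\\
|K_{s,r}V|+|\n K_{s,r}V|&\le C_1(s-r)^{-1/2}\sup_{\wh M}|V|.\label{e-smoothing}
\end{align}
Here $C_l$ depends only on $n$, $l$, the type of $V$, and bounds for $\|h\|_l$ and $\|\Rm\|_l$ on $M$. In particular, it is independent of $R$ and of the extensions. Constants $C$ in the proof of the claim have the same dependence.

Let $Q_k=|\n^kK_{s,r}V|^2$. Then $PQ_0\le0$ on all of $\wh M$. On $\supp\eta$, the bound $h\ge\frac12g^{-1}$, \eqref{e-commute} and Young's inequality give
\[
PQ_0\le-Q_1,\qquad PQ_k\le-\tfrac34Q_{k+1}+C\sum_{j=0}^kQ_j\quad(1\le k\le l).
\]
For $\sigma\in\{0,1\}$ and $0<\mu\le\frac12$, put
\[
\psi=\mu(\sigma+s-r)\eta^2,\qquad \Phi=Q_0+\sum_{k=1}^l\psi^kQ_k.
\]
Then $0\le\psi\le2\mu\le1$, $|P\psi|\le C\mu$ and $|\n\psi|^2\le C\mu\psi$. Hence on $\supp\eta$, for $1\le k\le l$, we have $P(\psi^k)\le C\mu\psi^{k-1}$ and
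\[
2\,|h^{ij}\n_i(\psi^k)\n_jQ_k|\le C\psi^{k-1}|\n\psi|\sqrt{Q_kQ_{k+1}}
\le\tfrac14\psi^kQ_{k+1}+C\mu\psi^{k-1}Q_k.
\]
Since $\psi^k\le2\mu\psi^{j-1}$ for $1\le j\le k$, it follows that
\[
P(\psi^kQ_k)\le-\tfrac12\psi^kQ_{k+1}+C\mu\Big(Q_0+\sum_{j=1}^k\psi^{j-1}Q_j\Big).
\]
Summing over $k$, we get
\[
P\Phi\le\big(C\mu-\tfrac12\big)\sum_{j=1}^{l+1}\psi^{j-1}Q_j+C\mu Q_0.
\]
Fix $\mu$ with $C\mu\le\frac12$. Then $P\Phi\le\Phi$ on $\supp\eta$. The same inequality holds off $\supp\eta$, where $\Phi=Q_0$. By the maximum principle on the closed manifold $\wh M$,
\[
\Phi(\cdot,s)\le e^{s-r}\max_{\wh M}\Phi(\cdot,r).
\]
The choice $\sigma=1$ gives \eqref{e-high}. The choice $\sigma=0$, $l=1$ gives \eqref{e-smoothing}, because $s-r\le1$. This proves the claim.

(a) Choose a smooth $\wh f$ on $\wh M\times[0,\e]$ with $\wh f=f$ near $\supp\eta$ and $|\wh f|\le\|f\|_0$. Let $u_R$ solve $Pu_R=\wh f$ on $\wh M$ with $u_R(0)=0$. By Duhamel's formula and \eqref{e-high}, $|\n^lu_R|\le C_l\|f\|_l$ on $\{\rho<R\}$ for every $l$. The equation then bounds all space and time derivatives of $u_R$ on compact subsets of $M\times[0,\e]$, uniformly for large $R$. By the Arzel\`a-Ascoli theorem, a subsequence converges smoothly on compact sets as $R\to\infty$. The limit is the required $u\in\cB$.

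(b) Regard $\eta U$ as a tensor on $\wh M$. We have $|P(\eta U)|\le|PU|+C''R^{-1}\|U\|_1$, with $C''$ independent of $R$. Apply Duhamel's formula to $\eta U$ and use \eqref{e-smoothing}. On $\{\rho<R\}$ this gives
\[
e^{-\lambda s}(|U|+|\n U|)\le C_1\left(\|e^{-\lambda s}PU\|_0+C''R^{-1}\|U\|_1\right)\int_0^s\frac{e^{-\lambda(s-r)}}{\sqrt{s-r}}\,dr.
\]
The integral is at most $2\min\{\e^{1/2},\lambda^{-1/2}\}$. Letting $R\to\infty$ proves (b).
\end{proof}

\begin{lma}\label{l-picard}
Let $h$ and $b$ be uniformly smooth on $\cU$, with $h$ symmetric and $\frac12g^{-1}\le h\le2g^{-1}$. Then for some $\e>0$ there is $w\in\cB$ with $\|w\|_2\le\delta$ and
\begin{equation}\label{e-w}
\p_sw=h^{ij}[w]\,\n_i\n_jw+b[w],\qquad w(0)=0.
\end{equation}
\end{lma}

\begin{proof}
Let $w_0=0$. Given $w_m\in\cB$ with $\|w_m\|_2\le\delta$, put
\[
h_m=h[w_m],\qquad b_m=b[w_m],\qquad P_m=\p_s-h_m^{ij}\n_i\n_j.
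\]
By \eqref{e-chain}, $h_m$ and $b_m$ belong to $\cB$. So Lemma \ref{l-linear}(a) provides $w_{m+1}\in\cB$ with
\begin{equation}\label{e-iteration}
P_mw_{m+1}=b_m,\qquad w_{m+1}(0)=0.
\end{equation}
Also by \eqref{e-chain}, $\|h_m\|_1+\|b_m\|_1$ is bounded independently of $m$ and $\e$. Therefore the constant in Lemma \ref{l-linear}(b) for $P_m$ is independent of $m$ and $\e$.

\smallskip
{\it Step 1: the iteration can be continued.} By \eqref{e-iteration} and \eqref{e-commute} with $k=1$,
\[
\|P_mw_{m+1}\|_0+\|P_m\n w_{m+1}\|_0\le C(1+\|w_{m+1}\|_2).
\]
Apply Lemma \ref{l-linear}(b) with $\lambda=0$ to $w_{m+1}$ and to $\n w_{m+1}$. We obtain
\[
\|w_{m+1}\|_2\le C\sqrt\e\,(1+\|w_{m+1}\|_2),
\]
with $C$ independent of $m$ and $\e$. Choose $\e$ with $C\sqrt\e\le\delta/2$. Since $\delta\le1$ and $\|w_{m+1}\|_2$ is finite, we get $\|w_{m+1}\|_2\le\delta$. Thus every $w_m$ is defined and satisfies this bound.

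\smallskip
{\it Step 2: contraction.} For $m\ge1$,
\[
P_m(w_{m+1}-w_m)=(h_m^{ij}-h_{m-1}^{ij})\n_i\n_jw_m+b_m-b_{m-1}.
\]
The fibers of $\cU$ are convex, so by the mean value theorem the right side is bounded by $C\|w_m-w_{m-1}\|_1$. Lemma \ref{l-linear}(b) gives
\[
\|w_{m+1}-w_m\|_1\le C\sqrt\e\,\|w_m-w_{m-1}\|_1.
\]
Decrease $\e$ so that $C\sqrt\e\le\frac12$, and keep it fixed from now on. Then $w_m$ converges uniformly to a function $w$.

\smallskip
{\it Step 3: higher derivatives.} Suppose $\sup_m\|w_m\|_k<\infty$ for some $k\ge2$. Apply \eqref{e-commute} to \eqref{e-iteration}. Derivatives of order $k+1$ occur on the right side only in the terms
\[
\n^kb_m,\qquad \n h_m*\n^{k+1}w_{m+1},\qquad \n^kh_m*\n^2w_{m+1},
\]
and all other terms are bounded uniformly in $m$. So by \eqref{e-chain},
\[
|P_m\n^kw_{m+1}|\le C\left(1+|\n^{k+1}w_m|+|\n^{k+1}w_{m+1}|\right).
\]
Let $y_m=\|e^{-\lambda s}\n^{k+1}w_m\|_0$, which is finite. Lemma \ref{l-linear}(b), applied to $\n^kw_{m+1}$, gives
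\[
y_{m+1}\le C\lambda^{-1/2}(1+y_m+y_{m+1}),
\]
with $C$ independent of $m$ and $\lambda$. Choose $\lambda$ with $C\lambda^{-1/2}\le\frac13$. Then $y_{m+1}\le\frac12(1+y_m)$, and since $y_0=0$ we have $y_m\le1$ for all $m$. Hence $\sup_m\|w_m\|_{k+1}<\infty$. By induction, this holds for every $k$.

\smallskip
By \eqref{e-iteration} and induction on $l$, each $\p_s^l\n^kw_m$ is now bounded uniformly in $m$. By Step 2 and the Arzel\`a-Ascoli theorem, $w_m\to w$ smoothly on compact subsets of $M\times[0,\e]$. Thus $w\in\cB$, $\|w\|_2\le\delta$, and \eqref{e-w} is the limit of \eqref{e-iteration}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma \ref{l-geometry}, we can apply Lemma \ref{l-picard} to the coefficients $h,b$ of subsection \ref{ss-setup}. Let $w$ be the resulting solution, and let $\wt\bF(x,s)=\bX(w(x,s),x)$. By \eqref{e-split}, Lemma \ref{l-graph} and \eqref{e-w},
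\[
\p_s\wt\bF=(\p_sw)\,e_0=(H-\cH)\nu+d\wt\bF(Y),\qquad Y=(\p_sw)\,W[w].
\]
The vector field $Y$ is smooth and bounded, and $g$ is complete. So $-Y$ generates diffeomorphisms $\phi_s$ of $M$ for $0\le s\le\e$, with $\phi_0=\mathrm{id}$. Then $\bF(x,s)=\wt\bF(\phi_s(x),s)$ solves \eqref{e-flow}.

The remaining assertions do not depend on the parametrization, so we check them for $\wt\bF$. The induced metric $\gamma[w]$ is at least $\frac12g$, hence complete. By \eqref{e-chain} and \eqref{e-H}, the tensors $\gamma[w]$, $h[w]$ and $A^w$ belong to $\cB$. So does the difference $h[w]*\n(\gamma[w])$ between the connections of $\gamma[w]$ and $g$. Therefore $A^w$ and all its covariant derivatives with respect to $\gamma[w]$ are bounded on $M\times[0,\e]$. Finally, Lemma \ref{l-tilt} gives
\[
-\la\nu,\bT\ra\le|\nu|\,|\bT|\le4v_0\sup_{\cU}|\nu|<\infty.\qedhere
\]
\end{proof}

\begin{rem}
The time $\e$ is chosen in Steps 1 and 2. These involve only $n$, $\delta$, $\|\Rm\|_1$ and bounds for $h$, $b$ and their first partial derivatives. In the proof of Lemma \ref{l-geometry}, this requires only $C^2$ bounds for $\theta,\Gamma$ and a $C^1$ bound for $\cH\circ\bX$. Hence $\e$ depends only on $n,a,c,v_0$ and on bounds for
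\[
|||\oRm|||_{2,\Omega},\qquad \sup_M\left(|A|+|\n A|+|\n^2A|\right),\qquad |||\cH|||_{1,\Omega}.
\]
\end{rem}

\end{document}
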